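\documentclass{amsart}
\usepackage{amssymb,enumerate,url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Permutations and generalized beta-shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The permutations realized by orbits of beta-transformations are known when all branches increase (Elizalde) and when all branches decrease (Charlier and Steiner, Elizalde and Moore). We determine them for every choice of orientations: a permutation occurs if and only if the slope exceeds an explicit algebraic integer. The underlying criterion also holds for nonlinear branches. We find all possible thresholds, which answers a question of Elizalde, and we show that the number of permutations occurring in all negative bases grows faster than any polynomial, which answers a question of Charlier and Steiner.
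\end{abstract}

\maketitle

\section{Introduction}
The relative order of $n$ consecutive points in an orbit of an interval map is a permutation. For piecewise monotone maps, Bandt, Keller and Pompe~\cite{BKP} showed that the exponential growth rate of the number of these permutations is the topological entropy. The permutations themselves have been described in two situations. The first is that of maps whose branches are all onto. Shifts were treated in \cite{AEK,E09}, and signed shifts, where each branch may increase or decrease, by Amig\'o~\cite{Am}, Archer~\cite{Ar}, and Elizalde and Moore~\cite{EM2}. The second is that of a real slope of constant sign. Elizalde~\cite{E11} computed the base beyond which a given permutation occurs for the $\beta$-transformation. Charlier and Steiner~\cite{CS} and, independently, Elizalde and Moore~\cite{EM1} did this for negative bases. For real slopes of mixed signs, the closest work is by Archer and LaLonde~\cite{AL}, who proved that a symmetric tent map of slope less than~$2$ realizes a proper subset of the permutations of the full tent map.

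We allow real slopes and arbitrary signs at the same time, that is, we consider the generalized $\beta$-transformations of G\'ora~\cite{Go}. Theorem~\ref{t:main} extends the main theorem of~\cite{CS} to all of them. It is derived from a criterion for expanding maps with one incomplete branch, which need not be linear (Theorem~\ref{t:general}). With two incomplete branches, thresholds no longer exist (Proposition~\ref{p:alpha}). The proofs do not use the earlier characterizations.

Mixed signs bring two new features. The smallest digits that fit a permutation need not give the smallest base, and a base for which the orbit of~$1$ is finite need not be a threshold. Theorem~\ref{t:values} lists the thresholds for every choice of signs, and Theorem~\ref{t:count} counts the permutations with threshold~$1$. Special cases of these two theorems answer questions from \cite{E11} and~\cite{CS} that, to our knowledge, have remained open.

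\section{Definitions and main results}
Let $T$ be a map of an interval to itself. If the points $x_j = T^{j-1}(x)$, $1 \le j \le n$, are distinct, their \emph{pattern} is the permutation $\pi \in \mathcal{S}_n$ such that $\pi(i) < \pi(j)$ exactly when $x_i < x_j$. We write $\mathcal{A}(T)$ for the set of all patterns of~$T$.

Let $\mathbb{N} = \{0,1,\ldots\}$. A \emph{signature} is a sequence $\sigma = \sigma_0\sigma_1\cdots$ of signs $\pm1$. Put $e_d = d$ if $\sigma_d = 1$ and $e_d = d+1$ if $\sigma_d = -1$. For $\beta > 1$, the \emph{generalized $\beta$-transformation} $T_{\sigma,\beta}\colon [0,1] \to [0,1]$ is given by
\[
T_{\sigma,\beta}(x) = \sigma_d\,(\beta x - e_d) \quad \mbox{if}\ d \le \beta x \le d+1,\ d \in \mathbb{N},
\]
where we take the larger value when two formulas apply. With this convention, the patterns are exactly those that occur on a non-empty open set of points (Lemma~\ref{l:inner}). The two constant signatures give the same patterns as the maps in \cite{E11} and~\cite{CS}. Integer~$\beta$ gives the signed shifts, and $(\sigma_0,\sigma_1) = (1,-1)$, $\beta \le 2$, gives the tent map of slope~$\beta$, restricted to its image. We want to find
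\[
B_\sigma(\pi) = \inf\{\beta > 1:\, \pi \in \mathcal{A}(T_{\sigma,\beta})\}.
\]

Words and sequences have letters in~$\mathbb{N}$. We write $w_{[i,j)} = w_i \cdots w_{j-1}$ and $\overline{s} = sss\cdots$, and we call $w^{(k)} = w_k w_{k+1} \cdots$, $k \ge 1$, the \emph{tails} of~$w$. The sign of a word $s = s_1\cdots s_k$ is $\sigma(s) = \sigma_{s_1} \cdots \sigma_{s_k}$, which is $1$ for the empty word. Sequences are ordered by
\[
s\,d \cdots < s\,d' \cdots \quad \mbox{if} \quad \sigma(s)\, d < \sigma(s)\, d'.
\]
For a bounded sequence $w$, let
\[
f_\beta(w) = \sum_{k=1}^\infty \frac{\sigma(w_{[1,k)})\, e_{w_k}}{\beta^k}.
\]
If $w$ is eventually periodic, then $f_\beta(w) = 1$ is equivalent to a monic polynomial equation in~$\beta$ with integer coefficients. Let $b(w)$ be its largest solution $\beta > 1$, and $b(w) = 1$ if there is none.

Fix $\pi \in \mathcal{S}_n$, $n \ge 2$. As in~\cite{CS}, let $m$, $\ell$ and $r$ be the positions in~$\pi$ of the values $n$, $\pi(n)-1$ and $\pi(n)+1$, when these exist. A word $z = z_{[1,n)}$ is \emph{compatible} with $\pi$ if, for all $i,j < n$ with $\pi(i) < \pi(j)$,
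\[
z_i < z_j, \qquad \mbox{or} \qquad z_i = z_j\ \mbox{and}\ \sigma_{z_i} \pi(i+1) < \sigma_{z_i} \pi(j+1).
\]
For such a word, set $R = \overline{z_{[r,n)}}$ if $\pi(n) \ne n$, and
\[
L = \begin{cases}
\overline{z_{[\ell,n)}} & \mbox{if}\ \pi(n) \ne 1, \\
\overline{0} & \mbox{if}\ \pi(n) = 1,\ \sigma_0 = 1, \\
\overline{0\,z_{[m,n)}} & \mbox{if}\ \pi(n) = 1,\ \sigma_0 = -1.
\end{cases}
\]
We call $z$ \emph{collapsed} if $\pi(n) \ne n$, $L = R$ and $(\pi(n),\sigma_0) \ne (1,-1)$, and \emph{valid} if it is compatible and not collapsed. These notions adapt the segmentations of \cite{Ar,EM2}. Finally, let
\[
a(z) = \begin{cases} z_{[m,n)}\, L & \mbox{if}\ \sigma(z_{[m,n)}) = 1, \\ z_{[m,n)}\, R & \mbox{if}\ \sigma(z_{[m,n)}) = -1,\end{cases}
\qquad\quad a = \min_{z\ \mathrm{valid}} a(z).
\]
The minimum exists because the word with $z_j = \pi(j)$ is valid and $a(z)$ begins with the largest letter of~$z$. It can be computed in time polynomial in~$n$; see Remark~\ref{r:algo}.

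\begin{theorem} \label{t:main}
For every signature $\sigma$, every $\pi \in \mathcal{S}_n$, $n \ge 2$, and every $\beta > 1$,
\[
\pi \in \mathcal{A}(T_{\sigma,\beta}) \quad \mbox{if and only if} \quad \beta > b(a).
\]
In particular, $B_\sigma(\pi) = b(a)$.
\end{theorem}

When all signs are negative, the valid words with least maximal letter are those found in \cite[Proposition~5 and Lemma~9]{CS}, and we recover \cite[Theorem~1]{CS}.

The sequence $a$ also decides the question for nonlinear maps. A \emph{system of branches} with signature $\sigma$ is a family of maps $\psi_d\colon \mathbb{R} \to \mathbb{R}$, $d \in \mathbb{N}$, with a common Lipschitz constant $\theta < 1$, such that $\sigma_d \psi_d$ is strictly increasing and
\[
\psi_d([0,1]) = [p_d, p_{d+1}], \qquad 0 = p_0 < p_1 < \cdots, \quad p_d \to \infty.
\]
The interval $[p_d,p_{d+1}]$ is the \emph{lap}~$d$. The associated map of $[0,1]$ is
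\[
T(x) = \max\{y \in [0,1]:\, \psi_d(y) = x\ \mbox{for some}\ d\}.
\]
Up to the values at endpoints of laps, we obtain in this way every uniformly expanding piecewise monotone map whose branches are onto, except possibly the last one, which starts at $0$ or~$1$. For $T_{\sigma,\beta}$ we have $\psi_d(y) = (e_d + \sigma_d y)/\beta$.

Write $\psi_s = \psi_{s_1} \circ \cdots \circ \psi_{s_k}$. The \emph{value} of a bounded sequence $w$ is $f(w) = \lim_{k} \psi_{w_{[1,k)}}(0)$, which is $f_\beta(w)$ in the case of $T_{\sigma,\beta}$. The numbers $x_k = f(w^{(k)})$ form the only bounded solution of $x_k = \psi_{w_k}(x_{k+1})$. We call $w$ \emph{admissible} if they all lie in $[0,1]$, and \emph{strictly admissible} if they all lie in $[0,1)$.

\begin{theorem} \label{t:general}
Let $T$ be the map associated with a system of branches with signature~$\sigma$. Then $\pi \in \mathcal{A}(T)$ if and only if $a$ is strictly admissible.
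\end{theorem}

By Lemma~\ref{l:monotone} below, it follows that the sets $\mathcal{A}(T)$ for a given signature are totally ordered by inclusion. This property and the existence of thresholds both fail when the first branch is incomplete too.

\begin{proposition} \label{p:alpha}
Let $0 < \alpha < 1$, and let $S_\beta(x) = \beta x + \alpha \bmod 1$ on $[0,1)$. There are $1 < \beta < \gamma$ such that the infinite sets $\mathcal{A}(S_\beta)$ and $\mathcal{A}(S_\gamma)$ have finite intersection.
\end{proposition}

Bases for which $1$ has a finite orbit are called generalized Parry numbers in~\cite{Th}. They are the thresholds, with one family of exceptions.

\begin{theorem} \label{t:values}
Let $\beta > 1$. There is a permutation $\pi$ with $B_\sigma(\pi) = \beta$ if and only if the orbit of $1$ under $T_{\sigma,\beta}$ is finite and, in case $\sigma_0 = 1$, does not contain~$0$.
\end{theorem}

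For a constant signature, the orbit of $1$ never contains~$0$. Hence the thresholds greater than $1$ for positive bases are exactly the Parry numbers, which solves the problem of Elizalde~\cite{E11} recalled in~\cite{CS}. The negative case is \cite[Theorem~4]{CS}.

Let $c_n = \#\{\pi \in \mathcal{S}_n:\, B_\sigma(\pi) = 1\}$. This number depends only on $\sigma_0$ and $\sigma_1$, and it equals $n$ when both are positive~\cite{E11,CS}. Charlier and Steiner asked whether it grows polynomially for negative bases. It does not.

\begin{theorem} \label{t:count}
If $(\sigma_0,\sigma_1) \ne (1,1)$, then
\[
\log c_n = \frac{1}{2\log 2} \Big(\log \frac{n}{\log n}\Big)^2 + O(\log n).
\]
\end{theorem}

\section{Examples}
Table~\ref{ta:1} shows the thresholds in $\mathcal{S}_3$ for the constant and the alternating signatures. The first two rows agree with \cite[Table~1]{CS}.

\begin{table}[ht]
\centering
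\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|cccccc}
\hline
$\sigma$ & $123$ & $132$ & $213$ & $231$ & $312$ & $321$ \\
\hline
${+}{+}{+}{+}\cdots$ & $1$ & $\frac{1+\sqrt5}{2}$ & $\frac{1+\sqrt5}{2}$ & $1$ & $1$ & $\frac{1+\sqrt5}{2}$ \\
${-}{-}{-}{-}\cdots$ & $1$ & $1$ & $1$ & $1$ & $\frac{1+\sqrt5}{2}$ & $1$ \\
${+}{-}{+}{-}\cdots$ & $1$ & $1$ & $1$ & $1$ & $1$ & $\frac{1+\sqrt{17}}{2}$ \\
${-}{+}{-}{+}\cdots$ & $2$ & $1$ & $1$ & $1$ & $1$ & $\sqrt2$ \\
\hline
\end{tabular}
\medskip
\caption{The numbers $B_\sigma(\pi)$ for $\pi \in \mathcal{S}_3$.} \label{ta:1}
\end{table}

\begin{enumerate}
\item
Let $\sigma = {+}{-}\cdots$ and $\pi = (n{-}1)\,n\,1\,2\cdots(n{-}2)$, $n \ge 4$, the permutation studied in~\cite{AL}. The compatible binary words are $d\,1\,0^{n-3}$ with $d \in \{0,1\}$. Both are valid, and $a(z) = \overline{1\,0^{n-3}\,d}$. The minimum is attained for $d = 1$, so $B_\sigma(\pi)$ is the largest root of $x^{n-1} - 2x^{n-2} + 1$.

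\item
Let $\sigma = {-}{+}{-}\cdots$ and $\pi = 4123$, so that $m = r = 1$ and $\ell = 3$. The valid words with letters at most $2$ are $201$, $202$, $211$, $212$, and they give
\[
a(z) = 20\,\overline{1},\quad \overline{202},\quad \overline{211},\quad 21\,\overline{2}.
\]
The last sequence is the least. Its equation is $(\beta-2)(\beta^2-2) = 0$, hence $B_\sigma(\pi) = 2$. The word $201$, whose letters are smallest, would give $b(20\,\overline{1}) \approx 2.839$.

\item
Let $\sigma = {+}{-}{+}\cdots$. Then $T_{\sigma,2}(1) = 0$. The orbit of $1$ is finite, but no permutation has $B_\sigma(\pi) = 2$, by Theorem~\ref{t:values}.
\end{enumerate}

\section{Permutation patterns of sequences and orbits}
We fix a system of branches and its map~$T$. The first lemma is the signed form of \cite[Remark~8]{CS}.

\begin{lemma} \label{l:periodic}
Let $s$ be a non-empty word and $v$ a sequence. Then $v$ is less than, equal to or greater than $sv$ according as it is less than, equal to or greater than~$\overline{s}$.
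\end{lemma}

\begin{proof}
If $v = \overline{s}$, then $v = sv$. Otherwise, let $k$ be the first position where $v$ and $\overline{s}$ differ. The first $k$ letters of $sv$ are those of $\overline{s}$, so both comparisons are decided at position~$k$ in the same way.
\end{proof}

\begin{lemma} \label{l:weak}
Let $z$ be compatible with $\pi$, let $t$ be $L$ or (if defined) $R$, and let $w = zt$. Then $w^{(i)} \le w^{(j)}$ whenever $\pi(i) < \pi(j)$, and no tail of $w$ exceeds $w^{(m)}$. In particular, no tail of $a(z)$ exceeds $a(z)$.
\end{lemma}

\begin{proof}
Write $\le_k$ for the comparison of prefixes of length~$k$. We prove by induction on $k$ that $\pi(i) < \pi(j)$ implies $w^{(i)} \le_k w^{(j)}$; the case $k = 0$ is trivial. For $i,j < n$, compatibility gives either $z_i < z_j$, or $z_i = z_j$ and a relation between $\pi(i+1)$ and $\pi(j+1)$ to which the induction hypothesis applies. In both cases $w^{(i)} \le_k w^{(j)}$.

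It remains to treat pairs that contain~$n$. If $t = \overline{z_{[h,n)}}$ with $h \in \{\ell,r\}$, then $w^{(n)} = w^{(h)}$. Since $\pi(h)$ and $\pi(n)$ are consecutive, we may replace $n$ by~$h$. Otherwise $\pi(n) = 1$ and $t = L$. If $\sigma_0 = 1$, then $t = \overline{0}$ is the least of all sequences. If $\sigma_0 = -1$, then $t = 0w^{(m)}$. For $j < n$, we then have $z_j > 0$, or $z_j = 0$ and $w^{(j+1)} \le_{k-1} w^{(m)}$, thus $t \le_k w^{(j)}$. This completes the induction.

In all cases $w^{(n+1)}$, and hence every tail of $w$, is among $w^{(1)}, \ldots, w^{(n)}$. The largest of these is $w^{(m)}$.
\end{proof}

An \emph{inner orbit with digits $z$} consists of points $x_1,\ldots,x_n \in (0,1)$ with $x_j = \psi_{z_j}(x_{j+1})$ for $j < n$. Each $x_j$, $j<n$, is then interior to the lap $z_j$, so $T(x_j) = x_{j+1}$. If the orbit has pattern~$\pi$, then $z$ is compatible with~$\pi$. Note that $x_n \in (0,1)$ and $x_j < 1$ for all $j$ already imply $x_j > 0$ for all $j$, by downward induction.

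\begin{lemma} \label{l:inner}
Every $\pi \in \mathcal{A}(T)$ is the pattern of an inner orbit.
\end{lemma}

\begin{proof}
Take an orbit $x_1,\ldots,x_n$ with pattern $\pi$, and digits with $x_j = \psi_{z_j}(x_{j+1})$. We move $x_n$ slightly and recompute the other points from these equations, which preserves the pattern. If no point equals~$1$, we increase~$x_n$. If $x_k = 1$, we move $x_n$ in the direction that decreases~$x_k$. This gives an inner orbit unless $x_n = 0$ and the direction is downward. In that case $x_{n-1} = p_d$ for some $d \ge 1$, and $T(p_d) = 0$ means that $\psi_{d-1}(0) = \psi_d(0) = p_d$. These two branches have opposite orientations. Replacing $z_{n-1}$ by the other element of $\{d-1,d\}$ therefore reverses the required direction.
\end{proof}

\begin{lemma} \label{l:order}
Let $x_1,\ldots,x_n$ be an inner orbit whose digits are compatible with~$\pi$. Assume that $x_\ell < x_n$ if $\pi(n) \ne 1$, and that $x_n < x_r$ if $\pi(n) \ne n$. Then the orbit has pattern~$\pi$.
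\end{lemma}

\begin{proof}
Call $(i,j)$ bad if $\pi(i) < \pi(j)$ and $x_i \ge x_j$. Suppose that bad pairs exist. Choose one with $x_i - x_j$ maximal and, subject to this, with $i+j$ maximal. If $j = n$, then $i \ne \ell$, and $(i,\ell)$ is bad with a larger difference. If $i = n$, the same holds for $(r,j)$. Thus $i,j < n$. As $z_i < z_j$ would give $x_i < x_j$, we have $z_i = z_j$. Then $(i+1,j+1)$ is bad if $\sigma_{z_i} = 1$, and $(j+1,i+1)$ is bad otherwise. The difference has not decreased because $T$ expands, which contradicts our choice.
\end{proof}

\begin{remark} \label{r:algo}
To compute $a$, only letters in $\{0,\ldots,n\}$ are needed. If the indices $j < n$ are sorted by $\pi(j)$, compatibility need only be checked for neighbours. Since $\overline{s} = \overline{s'}$ is equivalent to $ss' = s's$, being non-collapsed is either automatic or a disjunction of at most $2n$ conditions $z_i \ne z_j$ or $z_i \ne 0$. Dynamic programming along the sorted list thus decides in polynomial time whether a partial assignment of letters extends to a valid word. We then fix the letters of $z$ in the order in which they appear in $a(z)$, starting with $z_{[m,n)}$. Each time we take the least feasible letter if the preceding part of $a(z)$ has sign~$1$, and the greatest one otherwise.
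\end{remark}

\section{Characterization of admissible sequences}
The aim of this section is the following proposition, in which admissibility refers to the branches of $T_{\sigma,\beta}$. It is a statement of kneading theory, cf.~\cite{MT}, and we give a direct proof at the end of the section.

\begin{proposition} \label{p:base}
Let $w$ be an eventually periodic sequence with $w^{(k)} \le w$ for all~$k$.
\begin{enumerate}[\upshape (i)]
\item It is strictly admissible for $\beta > 1$ if and only if $\beta > b(w)$. If $b(w) > 1$, then it is admissible for $b(w)$.
\item If it is admissible for $\beta$, $f_\beta(w) = 1$, and distinct tails of $w$ have distinct values, then $b(w) = \beta$.
\end{enumerate}
\end{proposition}

The next two lemmas hold for any system of branches. The first is a version of the lexicographic criteria of Parry~\cite{Pa} and G\'ora~\cite{Go}.

\begin{lemma} \label{l:monotone}
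Let $v$ be admissible and $w$ bounded.
\begin{enumerate}[\upshape (i)]
\item If $w$ is admissible and $w \le v$, then $f(w) \le f(v)$.
\item If all tails of $w$ have value at most $1$, then $w$ is admissible.
\item If no tail of $w$ exceeds $v$, then $w$ is admissible. If moreover $f(v) < 1$, then $w$ is strictly admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be the supremum of the distances from $[0,1]$ of the values of the tails of~$w$. We claim that every tail $u$ satisfies
\[
f(u) \ge -\theta\delta, \qquad \mbox{and} \qquad f(u) \le f(v) + \theta\delta \quad \mbox{if}\ u \le v.
\]
Write $u = sdu'$ with a letter $d$, and let $y$ be the point of $[0,1]$ nearest to $f(u')$. Then $|f(u) - \psi_{sd}(y)| \le \theta\delta$. Taking $s$ empty gives the first inequality. For the second, assume $u < v$ and take $s$ such that $v = sd'v'$ with $\sigma(s)d < \sigma(s)d'$. The points $\psi_d(y)$ and $f(d'v')$ lie in the laps $d$ and~$d'$, and $\psi_s$ has orientation $\sigma(s)$. Hence $\psi_{sd}(y) \le f(v)$, which proves the claim.

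The case $\delta = 0$ is (i). Under the hypothesis of (ii) or (iii), the claim gives $\delta \le \theta\delta$, thus $\delta = 0$. The last assertion then follows from~(i).
\end{proof}

\begin{lemma} \label{l:ties}
\begin{enumerate}[\upshape (i)]
\item Let $v$ be admissible with $f(v) = 0$. If $\sigma_0 = 1$, then $v = \overline{0}$. If $\sigma_0 = -1$, then $v = 0v'$ with $f(v') = 1$.
\item Let $v \ne v'$ be strictly admissible with $f(v) = f(v')$. Then $\sigma_0 = 1$, $v = sd\,\overline{0}$ and $v' = sd'\,\overline{0}$, with letters $d,d' \ge 1$ such that $\psi_d(0) = \psi_{d'}(0)$. In particular, neither $v$ nor $v'$ is purely periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the lap $0$ contains~$0$, and $\psi_0^{-1}(0)$ is $0$ or $1$ according as $\sigma_0$ is $1$ or~$-1$. This gives~(i). For (ii), write $v = sdu$, $v' = sd'u'$ with $d \ne d'$. Then $\psi_d(f(u)) = \psi_{d'}(f(u'))$ is a common endpoint of two laps. As the value $1$ is excluded, $f(u) = f(u') = 0$. By (i), $\sigma_0 = 1$ and $u = u' = \overline{0}$. The common endpoint is not $\psi_0(0) = 0$, so $d,d' \ge 1$.
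\end{proof}

To compare two bases we use an interpolating function, a finite analogue of the commuters in~\cite{AL}.

\begin{proof}[Proof of Proposition~\ref{p:base}]
Assume that $w$ is strictly admissible for $\beta$, or that it satisfies the hypotheses of~(ii). We first show that $f_\gamma(w) \ne 1$ for all $\gamma > \beta$. Suppose that $f_\gamma(w) = 1$. We set
\[
g(0) = 0, \qquad g(1) = 1, \qquad g(f_\beta(v)) = f_\gamma(v) \quad \mbox{for each tail $v$ of $w$}.
\]
These finitely many prescriptions are consistent, by Lemma~\ref{l:ties}. Indeed, if $w$ is strictly admissible, then the value $1$ does not occur, and the coincidences described in that lemma hold in every base. In the situation of (ii), only $w$ has value~$1$, and a tail with value $0$ is $\overline{0}$ (if $\sigma_0 = 1$) or $0w$ (if $\sigma_0 = -1$), so it has value $0$ in base $\gamma$ as well.

Extend $g$ to $[0,1]$ by linear interpolation, and let $\lambda \ge 1$ be the largest absolute value of its slopes. Define $G$ on $[0,\infty)$ by
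\[
G(e_d + \sigma_d y) = e_d + \sigma_d\, g(y) \qquad (d \in \mathbb{N},\ 0 \le y \le 1).
\]
This function fixes the integers and is $\lambda$-Lipschitz. For a tail $v = du$, we have $\beta f_\beta(v) = e_d + \sigma_d f_\beta(u)$, hence $G(\beta f_\beta(v)) = \gamma f_\gamma(v)$. Thus $g(x) = G(\beta x)/\gamma$ holds at $x = 0$ and at all points $x = f_\beta(v)$. The largest of these points is $f_\beta(w)$, by Lemma~\ref{l:monotone}, and $g$ is constant on $[f_\beta(w),1]$. So all slopes of $g$ have absolute value at most $\lambda\beta/\gamma < \lambda$, a contradiction. This proves (ii), and it shows that strict admissibility implies $\beta > b(w)$.

Let $U$ be the set of $\beta > 1$ for which $w$ is strictly admissible. By Lemma~\ref{l:monotone}~(ii), it is defined by the finitely many inequalities $f_\beta(w^{(k)}) < 1$, so it is open. It contains all $\beta > w_1+1$. Let $(\beta_0,\infty)$ be its unbounded component. If $\beta_0 > 1$, then $w$ is admissible for $\beta_0$ by continuity, but not strictly, so $f_{\beta_0}(w) = 1$ by Lemma~\ref{l:monotone}~(i). Since $f_\beta(w) < 1$ on~$U$, we have $\beta_0 = b(w)$ in all cases. This proves~(i).
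\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{t:general}]
Assume first that $a = a(z)$ is strictly admissible, with $z$ valid. Write $a = z_{[m,n)}t$, where $t$ is $L$ or~$R$, and put $w = zt$, $y_j = f(w^{(j)})$. By Lemmas~\ref{l:weak} and~\ref{l:monotone}, $w$ is strictly admissible and
\[
y^- \le y_n \le y^+,
\]
where $y^- = y_\ell$ and $y^+ = y_r$, except that $y^- = 0$ if $\pi(n) = 1$ and $y^+ = 1$ if $\pi(n) = n$.

Suppose that $y^- = y^+$. As $y_n < 1$, we have $\pi(n) \ne n$ and $y_r = y_n$. Since $t$ is purely periodic, Lemma~\ref{l:ties}~(ii) gives $z_{[r,n)}t = t$, that is, $t = R$. If $\pi(n) \ne 1$, we get $t = L$ in the same way. If $\pi(n) = 1$, then $y_n = 0$, so $\sigma_0 = 1$ and $t = \overline{0} = L$ by Lemma~\ref{l:ties}~(i). In both cases $z$ is collapsed. Therefore $y^- < y^+$.

For small $\eta > 0$, let $x_n = y_n + \eta$ if $y_n < y^+$, and $x_n = y_n - \eta$ otherwise. Put $x_j = \psi_{z_{[j,n)}}(x_n)$. Then $|x_j - y_j| \le \theta\eta < \eta$ for $j < n$. Hence $x_n \in (0,1)$, all $x_j$ are less than~$1$, and $x_\ell < x_n$, $x_n < x_r$ hold whenever $\ell$, $r$ are defined. By Lemma~\ref{l:order}, this inner orbit has pattern~$\pi$.

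Conversely, let $\pi \in \mathcal{A}(T)$. By Lemma~\ref{l:inner}, it is the pattern of an inner orbit $x_1,\ldots,x_n$, whose digits $z$ are compatible with~$\pi$. Continuing the orbit, we obtain an admissible sequence $v = z\,v^{(n)}$ with $f(v^{(k)}) = x_k$ for all~$k$. Lemmas~\ref{l:monotone}~(i) and~\ref{l:periodic} give
\[
v^{(n)} < R \quad \mbox{if}\ \pi(n) \ne n, \qquad\quad v^{(n)} > L \quad \mbox{if}\ (\pi(n),\sigma_0) \ne (1,-1);
\]
for $(\pi(n),\sigma_0) = (1,1)$ we use that $x_n > 0$. Thus $z$ is valid. Prepending $z_{[m,n)}$, we get $v^{(m)} \ge a(z)$, except possibly when $(\pi(n),\sigma_0) = (1,-1)$, $\sigma(z_{[m,n)}) = 1$ and $v^{(n)} < L$. In that case $L = 0\,a(z)$, so $v_n = 0$ and $v^{(n+1)} > a(z)$; moreover $x_{n+1} < 1$, because $x_n > 0 = \psi_0(1)$. In every case, there is an admissible sequence with value less than $1$ that is at least $a(z)$, hence at least~$a$. By Lemmas~\ref{l:weak} and~\ref{l:monotone}~(iii), $a$ is strictly admissible.
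\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:weak}, Proposition~\ref{p:base}~(i) applies to~$a$. Combine it with Theorem~\ref{t:general}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:alpha}]
Let $1 < \beta \le 2-\alpha$, and consider an orbit $x_{j+1} = \beta x_j + \alpha - d_j$ of~$S_\beta$. Since $0 < (\beta-1)x_j + \alpha < 1$, we have $d_j = 1$ if $x_{j+1} < x_j$, and $d_j = 0$ otherwise. The number of descents of the pattern of $x_1,\ldots,x_n$ is therefore
\[
\sum_{j<n} d_j = (n-1)\alpha + (\beta-1) \sum_{j<n} x_j + x_1 - x_n.
\]
If $d_j = 0$, then $x_{j+1} \ge \alpha$, and if $d_j = 1$, then $x_j \ge (1-\alpha)/2$. With $\mu = \min\{\alpha, (1-\alpha)/2\}$, the number of descents thus lies between $n(\alpha + (\beta-1)\mu/2) - O(1)$ and $n(\alpha+\beta-1) + O(1)$. For the bases $\gamma = 2-\alpha$ and $\beta < 1 + (\gamma-1)\mu/2$, these ranges are disjoint when $n$ is large. Each map has patterns of every length, as only countably many points are eventually periodic.
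\end{proof}

In the proof of Theorem~\ref{t:values}, we force the digits along the orbit of~$1$ by placing extra points before it. This idea comes from the proof of \cite[Theorem~4]{CS}. Our extra points are supplied by the next lemma. From now on, $T = T_{\sigma,\beta}$, $p_d = d/\beta$ and $c = \lceil\beta\rceil - 1$, so that $p_1,\ldots,p_c$ are the endpoints of laps in $(0,1)$.

\begin{lemma} \label{l:markers}
For each $\eta > 0$, some orbit of $T$ contains $1$ and at least two points in each of the intervals $(p_d-\eta,p_d)$ and $(p_d,p_d+\eta)$, $1 \le d \le c$.
\end{lemma}

\begin{proof}
Let $C = \{p_1,\ldots,p_c\}$. Every non-empty open interval $J \subseteq (0,1)$ has an iterated image that contains a neighbourhood of~$C$. Indeed, if $c = 1$, then the images are open intervals, growing by the factor~$\beta$, until one contains~$p_1$. If $c \ge 2$, then $\beta > 2$. The image of an open interval with at most one point of $C$ contains an open interval that is at least $\beta/2$ times as long. So some image of $J$ contains a whole lap, and the next one contains $(0,1)$.

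We can thus choose successively $4c$ open intervals, two in each of the prescribed intervals, with closures disjoint from each other and from~$C$, such that each lies in an iterated image of the previous one. Some image of the last one contains $p_1$, and $T(p_1) = 1$ or $T^2(p_1) = 1$. Pulling $p_1$ back through these intervals gives the orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:values}]
\emph{Necessity.}
Let $\beta = B_\sigma(\pi) = b(a) > 1$. By Proposition~\ref{p:base}, $a$ is admissible with value~$1$. The values of its tails, together with $0$, form a finite $T$-invariant set, since endpoints of laps are mapped to $0$ or~$1$. So the orbit of $1$ is finite.

Suppose that $\sigma_0 = 1$ and $T^k(1) = 0$, with $k$ minimal. Then $T^{k-1}(1) = p_d$ with $\sigma_{d-1} = -1$ and $\sigma_d = 1$, thus $d \ge 2$, and no earlier point of the orbit is an endpoint of a lap. By Lemma~\ref{l:ties}~(i), $a = s\,d'\,\overline{0}$, where $s$ has length $k-1$ and $d' \in \{d-1,d\}$. Write $a = a(z) = z_{[m,n)}t$ and $w = zt$, with $z$ valid. As $t$ is purely periodic, $t = \overline{0}$ and $z_{[m,n)} = sd'0\cdots0$. We have $L = \overline{0}$, by definition if $\pi(n) = 1$, and because $w^{(\ell)} \le w^{(n)} = \overline{0}$ otherwise. Since $z$ is not collapsed, $R \ne \overline{0}$, and so $\sigma(sd') = 1$.

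Let $j = m+k-1$, and let $z'$ be obtained by replacing $z_j = d'$ with the other element $d''$ of $\{d-1,d\}$. If $i \ne j$ and $z_i \in \{d-1,d\}$, then $i < j$, hence $w^{(i+1)} > \overline{0} = w^{(j+1)}$, and Lemma~\ref{l:weak} gives $\pi(i+1) > \pi(j+1)$. The compatibility of $z$ then shows that $\pi(i) < \pi(j)$ if $z_i = d-1$, and $\pi(i) > \pi(j)$ if $z_i = d$. It follows that $z'$ is compatible too. It has its zeros at the same positions as~$z$, so it is valid. But $a(z')$ begins with $sd''$, and $\sigma(sd') = 1$ means that $\sigma(s)d'' < \sigma(s)d'$. Thus $a(z') < a$, a contradiction.

\smallskip
\emph{Sufficiency.}
Assume that the orbit $Q$ of $1$ is finite, and that $0 \notin Q$ if $\sigma_0 = 1$. Choose $0 < \eta < 1/(2\beta)$ such that the intervals $U_d = (p_d-\eta,p_d+\eta)$, $1 \le d \le c$, lie in $(0,1)$ and $U_d \cap Q \subseteq \{p_d\}$. Take an orbit $x_1,x_2,\ldots$ as in Lemma~\ref{l:markers}, and mark two of its points on each side of $p_d$ in each~$U_d$. Let $n$ be minimal such that $x_n = x_h$ for some $h < n$, and let $k < n$ be the index with $x_k = 1$.

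Choose digits $z = z_{[1,n)}$ with $x_j = \psi_{z_j}(x_{j+1})$. When there are two choices and $j \ge k$, take the smaller digit if $\sigma(z_{[k,j)}) = 1$ and the larger one otherwise. Put $\epsilon = \sigma(z_{[k,n)})$. Define $\pi \in \mathcal{S}_n$ by requiring that $\pi(1),\ldots,\pi(n-1)$ be ordered like $x_1,\ldots,x_{n-1}$ and that $\pi(n) = \pi(h) + \epsilon$. Note that $x_i < x_j$ implies $\pi(i) < \pi(j)$ for all $i,j \le n$. Hence $z$ is compatible with~$\pi$.

We show that $B_\sigma(\pi) \le \beta$. The sequence $w = z\,\overline{z_{[h,n)}}$ satisfies $f_\beta(w^{(j)}) = x_j$, so its tails $w^{(1)},\ldots,w^{(n-1)}$ have distinct values. The tail $w^{(n)}$ is $L$ if $\epsilon = 1$, and $R$ if $\epsilon = -1$. If $z$ were collapsed, we would have $w^{(\ell)} = w^{(r)}$, or $\sigma_0 = 1$ and $x_n = 0$; both are impossible. So $z$ is valid. We have $a(z) = w^{(k)}$. This is clear if $m = k$, and otherwise $m = n$, $h = k$, $\epsilon = 1$, so that $a(z) = L = w^{(k)}$. By Proposition~\ref{p:base}, $b(a(z)) = \beta$, and $a(z)$ is strictly admissible for every base greater than~$\beta$. By Lemma~\ref{l:monotone}~(iii) the same holds for~$a$, thus $B_\sigma(\pi) \le \beta$.

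It remains to show that $\pi \notin \mathcal{A}(T)$. Suppose that an inner orbit $x'_1,\ldots,x'_n$ has pattern~$\pi$. Its digits $z'_j \in \{0,\ldots,c\}$ are compatible with~$\pi$, so $z'_j$ is a non-decreasing function of $x_j$. It cannot be constant on the four marked points of $U_d$, because $T$ is not monotone on them. As there are $c$ disjoint intervals $U_d$, it takes the value $d-1$ at the first marked point of $U_d$ and the value $d$ at the last one. Consequently, each $x_j \in Q$, $j < n$, lies in the lap~$z'_j$. We claim that
\begin{equation} \label{e:forced}
x_j = \psi_{z'_j}(x_{j+1}) \qquad \mbox{for all $j < n$ with $x_j \in Q$}.
\end{equation}
With $d = z'_j$, this can only fail if $x_j = \psi_d(0)$ and $x_{j+1} = 1$. Take a marked point $x_i$ in the interior of the lap $d$ with $z'_i = d$. Then $\sigma_d x_j < \sigma_d x_i$ and $x_{j+1} > x_{i+1}$, contrary to the compatibility of~$z'$. This proves~\eqref{e:forced}.

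Let $\Delta_j = x'_j - x_j$. By \eqref{e:forced}, $\Delta_{j+1} = \sigma_{z'_j} \beta \Delta_j$ for $\min\{h,k\} \le j < n$, and $\Delta_k < 0$. By induction on $j \ge k$, the sign of $\Delta_j$ is $-\sigma(z_{[k,j)})$, and $z'_j = z_j$ for $j<n$. Indeed, if two digits are possible at $x_j$, then this sign puts $x'_j$ in the lap that we selected. Thus $\Delta_n$ has sign $-\epsilon$, and $|\Delta_h| < |\Delta_n|$. So $x'_n - x'_h = \Delta_n - \Delta_h$ has sign $-\epsilon$, contradicting $\pi(n) = \pi(h) + \epsilon$. By Theorem~\ref{t:main}, $B_\sigma(\pi) = \beta$.
\end{proof}

The last proof uses two known substitutions: period doubling for tent maps, see~\cite{MT}, and that of Liao and Steiner~\cite{LS} for negative bases. Let $P(y)$ be the number of sequences $(n_i)_{i\ge0}$ in $\mathbb{N}$ with $\sum_i n_i 2^i \le y$. For integer $y$, this is the number of partitions of $2y$ into powers of~$2$. By de Bruijn~\cite{dB},
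\begin{equation} \label{e:dB}
\log P(y) = \frac{1}{2\log 2} \Big(\log\frac{y}{\log y}\Big)^2 + O(\log y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:count}]
Fix a large $n$. By Theorem~\ref{t:main}, $c_n$ is the number of patterns of length $n$ of $T$ for all $\beta < 2$ close enough to~$1$. Let $\mathcal{L}$ be the set of digit words of inner orbits $x_1,\ldots,x_n$. For a fixed word in $\mathcal{L}$, the point $x_n$ ranges over an open interval. If two points of the orbit coincide, then $x_j = x_n$ for some $j < n$, and this happens for at most one value of $x_n$ for each~$j$. So each word yields between $1$ and $n$ patterns. Each pattern has at most $n$ compatible binary words. By Lemma~\ref{l:inner}, we get
\[
\log c_n = \log \#\mathcal{L} + O(\log n).
\]

Assume first that $\sigma_1 = -1$. Consider more generally the map $T$ with this signature and two affine branches, with slopes of absolute values $s_0,s_1 > 1$ close to~$1$. Its laps meet at $p = 1/s_0$, and $T(1) = 1 - s_1(1-p) < p$.

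If $\sigma_0 = -1$, let $K = [p,1]$, $\varphi(0) = 1$ and $\varphi(1) = 100$. An initial interval of $K$ is mapped decreasingly onto~$K$. The rest of $K$ follows the digits $100$ and is mapped decreasingly by $T^3$ onto $[1 - s_0(s_0-1)(s_1-1), 1]$, which lies in $K$ for $s_0,s_1$ close to~$1$.

If $\sigma_0 = 1$, let $K = [q,1]$, where $q$ is the fixed point in the lap~$1$, and let $\varphi(0) = 11$, $\varphi(1) = 10$. An initial interval of $K$ follows the digits $11$ and is mapped increasingly onto $K$ by~$T^2$. The rest follows the digits $10$ and is mapped decreasingly onto $[1-(s_0-1)(s_1-1),1]$. This lies in $K$ for $s_0,s_1$ close to~$1$, because $1 - q = \frac{s_1(s_0-1)}{s_0(1+s_1)}$.

In both cases, the first return map to $K$, rescaled to $[0,1]$, is a map of the same kind, apart from values at endpoints. Its slopes are $(s_1,s_0^2s_1)$ or $(s_1^2,s_0s_1)$, and its digits $0,1$ stand for the words $\varphi(0),\varphi(1)$. All but countably many points enter $K$ after a word of the form $0^j$ or $0^j1$. Conversely, every word $0^j$ can precede a point of~$K$, since the branch $0$ is onto.

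For $\beta$ close enough to $1$, this step can be repeated any prescribed number $N$ of times. Hence all but countably many points have a digit sequence of the form
\begin{equation} \label{e:form}
u_0\, \varphi(u_1) \cdots \varphi^{N-1}(u_{N-1})\, \varphi^N(v), \qquad u_i \in \{0^{n_i}, 0^{n_i}1\},
\end{equation}
with a binary sequence $v$. Moreover, each such sequence with $u_i = 0^{n_i}$ for all $i$ and $v = \overline{1}$ belongs to an orbit in $(0,1)$. The length of $\varphi^i(0)$ lies in $[2^{i-1},2^i]$, and that of $\varphi^i(1)$ in $[2^i,2^{i+1}]$.

For an upper bound, take $N = \lceil\log_2 n\rceil + 1$. Every word of $\mathcal{L}$ is a prefix of a sequence \eqref{e:form}, and only the first letter of $v$ can affect it. Deleting the blocks $\varphi^i(0)$, $i<N$, that start after position $n-1$ leaves the prefix unchanged, and the remaining ones have total length at most~$3n$. Thus $\#\mathcal{L} \le 2^{N+1} P(6n)$.

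For a lower bound, take $N = \lfloor\log_2 n\rfloor - 3$, $v = \overline{1}$ and $u_i = 0^{n_i}$ with $\sum_i n_i 2^i < 2^N$. Different choices give different sequences, because $\varphi(0\cdots)$ begins with $11$ and $\varphi(1\cdots)$ begins with~$10$. These sequences have a common period of length at most $n/4$ after at most $n/8$ letters, so they differ within their first $n-1$ letters. Thus $\#\mathcal{L} \ge P(2^N-1)$, and at least $2^{-N}P(2^N-1)$ words of $\mathcal{L}$ begin with~$1$. As $2^N > n/16$, the theorem follows from~\eqref{e:dB}.

Finally, let $(\sigma_0,\sigma_1) = (-1,1)$, so that $T(x) = |1-\beta x|$. By a decreasing affine map, $T$ is conjugate to the tent map of slope $\beta$ on its invariant interval $[2-\beta,1]$, which contains $[1/\beta,1]$. After exchanging the two letters, $\mathcal{L}$ is therefore contained in the corresponding set for the tent map, and it contains all words of that set that begin with~$1$. The bounds above apply again.
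\end{proof}

\end{document}
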